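\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\C}{\mathcal C}

\title{A Short Proof of the Generalized Tur\'an Theorem for Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $k$-cycles can a graph on $n$ vertices have if it has no $\ell$-cycle? For $k\ge4$, Gishboliner and Shapira determined the order of magnitude of the answer, including its dependence on $\ell$. We give a short, self-contained proof of their theorem. Instead of counting cycles directly, we count their restrictions to a set of positions. We show that as long as this set has more than $k/2$ elements, one of them can be discarded at the cost of a factor $\ell$. Apart from the case $\ell=4$, where the upper bound is immediate, this one step gives all the upper bounds in the theorem.
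\end{abstract}

\section{Introduction}

\subsection{Background and the Main Result}

For graphs $T$ and $F$, let $\ex(n,T,F)$ be the largest number of unlabeled copies of $T$ in an $F$-free graph on $n$ vertices. Taking $T=K_2$ gives the classical Tur\'an number. The general function was first studied systematically by Alon and Shikhelman \cite{AS}, and is surveyed in \cite{GPsurvey}.

A basic case is that in which both graphs are cycles. Bollob\'as and Gy\H{o}ri \cite{BG} showed that $\ex(n,C_3,C_5)=\Theta(n^{3/2})$, and Gy\H{o}ri and Li \cite{GL} bounded the number of triangles when a longer odd cycle is forbidden. For $k\geq 4$, the order of $\ex(n,C_k,C_\ell)$ was found by Gishboliner and Shapira \cite{GS}. If $\ell$ is odd and $k$ is either even or larger than $\ell$, then blow-ups of $C_k$ show that the order is $n^k$. Their main theorem covers all other pairs. Here and below, a subscript $k$ means that the implied constants depend on $k$ alone.

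\begin{theorem}[Gishboliner and Shapira \cite{GS}]\label{thm:main}
Let $k\ne\ell$. Then
\[
\ex(n,C_k,C_\ell)=
\begin{cases}
\Theta_k\big(n^{k/2}\big) & k\ge5,\ \ell=4,\\
\Theta_k\big(\ell^{\lceil k/2\rceil}n^{\lfloor k/2\rfloor}\big) & k\ge4,\ \ell\ge6\text{ even},\\
\Theta_k\big(\ell^{\lceil k/2\rceil}n^{\lfloor k/2\rfloor}\big) & 5\le k<\ell,\ k\text{ and }\ell\text{ odd}.
\end{cases}
\]
\end{theorem}

As usual, $n$ is understood to be large. We prove the upper bounds for every $n$, and the lower bounds for $n\ge\max\{\ell,256k^2\}$.

The case of two even cycles was obtained independently, with a different proof, by Gerbner, Gy\H{o}ri, Methuku and Vizer \cite{GGMV}. For even $k<\ell$, the asymptotic value has since been found by Liu and Wu \cite{LWeven}, and the exact value for large $n$ by Han and Chen \cite{HC}. The case $\ell=4$ was also treated by Gerbner and Palmer \cite{GP}.

Most of the work in \cite{GS} goes into the upper bound for odd $k$, and we know of no other proof of that part. The argument there reduces the problem, through inductive path counts, to a lemma on paths with three edges. That lemma is derived from the Naor--Verstra\"ete bound \cite{NV} for unbalanced bipartite graphs without an even cycle, using three cases and a dyadic decomposition of the degrees. It does not apply when $k$ is odd and $\ell=k+2$, so this case receives a separate proof.

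The proof given here needs none of these steps and quotes no extremal theorem. It treats the last two lines of Theorem \ref{thm:main} together, in the following explicit form.

\begin{theorem}\label{thm:upper}
Let $k\ge4$, and suppose that either $\ell\ge6$ is even, or $k$ and $\ell$ are odd and $k<\ell$. Then for every $n$,
\[
\ex(n,C_k,C_\ell)\le\tfrac12\,k^{k-1}\,\ell^{\lceil k/2\rceil}\,n^{\lfloor k/2\rfloor}.
\]
\end{theorem}

For odd $k$ and $\ell$, this also recovers the dependence on $k$ that is used in \cite{GS} for the applications to removal lemmas and property testing.

\subsection{The Method and Its Relation to Earlier Work}

Consider the $k$-cycles that run through $k$ prescribed disjoint sets in order. Once the vertex in one position is fixed, the possible edges in a nearby pair of consecutive positions form a graph of average degree at most $\ell$ (Lemma \ref{lem:sparse}). So when we count restrictions of the cycles to a set $I$ containing these three positions, one of the two consecutive positions can be dropped at the cost of a factor $\ell$. Every set of more than $k/2$ positions contains such a triple, and therefore the step can be repeated $\lceil k/2\rceil$ times.

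Our contribution is this reduction (Lemma \ref{lem:drop}). The other ingredients have the following sources. The random partition is taken from \cite{GS}, as is the idea of splicing a long path between two consecutive parts into a shorter cycle. The argument of \cite{GS} for $\ell=k+2$ already looks at restrictions of cycles to independent sets of positions. A statement close to the odd case of Lemma \ref{lem:sparse} was proved by Liu and Wu \cite{LWodd} for graphs of girth $k$. The even case is a two-level version of the breadth-first search argument of Bondy and Simonovits \cite{BS} (see also \cite{V,P}), and at this depth it has a direct proof of a few lines. The reduction itself is in the spirit of the bound $O(n^{\alpha(T)})$ on the number of copies of $T$ in a graph of bounded degeneracy \cite{AS,GPSTZ}, where $\alpha(T)$ is the independence number, although our host graph need not have bounded degeneracy. The lower bounds use the same kinds of graphs as \cite{GS}, namely blow-ups and the Erd\H{o}s--R\'enyi graph \cite{ER}. For the latter we shorten the count by considering only induced paths.

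\paragraph{Paper organization:}
Section \ref{sec:main} contains the reduction and derives the upper bounds from Lemma \ref{lem:sparse}. That lemma is proved in Section \ref{sec:sparse}. The constructions are given in Section \ref{sec:lower}. The length of a path is always its number of edges.

\section{Proof of the Main Result}\label{sec:main}

\subsection{Preliminary Lemmas}\label{subsec:prelim}

Throughout this subsection, $k$ and $\ell$ are as in Theorem \ref{thm:upper}, $G$ is a $C_\ell$-free graph on $n$ vertices, and $V(G)=V_1\cup\dots\cup V_k$ is a partition, possibly with empty parts. Indices are taken modulo $k$. Let $\C$ be the set of tuples $(v_1,\dots,v_k)\in V_1\times\dots\times V_k$ in which $v_a$ is adjacent to $v_{a+1}$ for every $a$. We call these tuples \emph{cycles of $\C$}. The absence of $\ell$-cycles is used only through the following lemma.

\begin{lemma}\label{lem:sparse}
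Let $i\in\mathbb Z_k$, $j\in\{i-1,i-2\}$ and $v\in V_j$. Let $H$ be a bipartite subgraph of $G$ with sides $X\subseteq V_i$ and $Y\subseteq V_{i+1}$, each of whose edges lies on a cycle of $\C$ through $v$. Then
\[
e(H)\le\tfrac{\ell}{2}\big(|X|+|Y|\big).
\]
\end{lemma}

For $I\subseteq\mathbb Z_k$, let
\[
f(I)=\big|\{(v_a)_{a\in I}:(v_1,\dots,v_k)\in\C\}\big|
\]
be the number of distinct restrictions of the cycles of $\C$ to $I$. Thus $f(\mathbb Z_k)=|\C|$ and $f(I)\le n^{|I|}$.

\begin{lemma}\label{lem:drop}
If $|I|>k/2$, then there is $a\in I$ such that $f(I)\le\ell\cdot f(I\setminus\{a\})$.
\end{lemma}

\begin{proof}
A random interval of four consecutive indices contains on average $4|I|/k>2$ elements of $I$, so some such interval contains at least three. After reversing the cyclic order of the parts if necessary, these three elements have the form $j,i,i+1$ with $j\in\{i-1,i-2\}$.

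Let $\sigma$ range over the distinct restrictions of the cycles of $\C$ to $I\setminus\{i,i+1\}$. Let $H_\sigma$ be the graph formed by the edges $v_iv_{i+1}$ of the cycles that extend $\sigma$. It has no isolated vertices, and we denote its sides by $X_\sigma\subseteq V_i$ and $Y_\sigma\subseteq V_{i+1}$. By definition,
\[
f(I)=\sum_\sigma e(H_\sigma),\qquad
f(I\setminus\{i+1\})=\sum_\sigma|X_\sigma|,\qquad
f(I\setminus\{i\})=\sum_\sigma|Y_\sigma|.
\]
All cycles extending $\sigma$ pass through the same vertex of $V_j$, so Lemma \ref{lem:sparse} applies to each $H_\sigma$. Summing over $\sigma$ gives
\[
f(I)\le\tfrac{\ell}{2}\big(f(I\setminus\{i+1\})+f(I\setminus\{i\})\big).
\]
Hence one of $a=i$ and $a=i+1$ is as required.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:upper}}

\begin{proof}[\bf Proof of Theorem \ref{thm:upper}]
Let $G$ be a $C_\ell$-free graph with $n$ vertices and $N$ copies of $C_k$. Put each vertex in one of $V_1,\dots,V_k$ uniformly and independently. Each copy of $C_k$ can be written as a tuple in $2k$ ways, and each of these tuples belongs to $\C$ with probability $k^{-k}$. So we may fix a partition with $|\C|\ge 2k^{1-k}N$.

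Starting from $\mathbb Z_k$, apply Lemma \ref{lem:drop} $\lceil k/2\rceil$ times. We arrive at a set $I$ of size $\lfloor k/2\rfloor$ for which
\[
2k^{1-k}N\le f(\mathbb Z_k)\le\ell^{\lceil k/2\rceil}f(I)\le\ell^{\lceil k/2\rceil}n^{\lfloor k/2\rfloor}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The lower bounds are Lemmas \ref{lem:blowup} and \ref{lem:plane} below, and the upper bounds for $\ell\ne4$ are Theorem \ref{thm:upper}. It remains to bound the number of $k$-cycles in a $C_4$-free graph $G$ on $n$ vertices.

Two vertices of $G$ have at most one common neighbour. Hence a cycle $v_1,\dots,v_k$ is determined by its vertices of odd index. For even $k$ this gives at most $n^{k/2}$ cycles. For odd $k$, two of these vertices, $v_k$ and $v_1$, are adjacent. There are then at most $nd\cdot n^{(k-3)/2}$ cycles, where $d$ is the average degree. By convexity,
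\[
nd(d-1)\le\sum_{u\in V(G)}\deg(u)(\deg(u)-1)\le n(n-1).
\]
Thus $d\le2\sqrt n$, and there are at most $2n^{k/2}$ cycles.
\end{proof}

\section{Proof of Lemma \ref{lem:sparse}}\label{sec:sparse}

Suppose that $e(H)>\frac\ell2(|X|+|Y|)$. Repeatedly deleting vertices of degree at most $\ell/2$ cannot remove all the edges, so we may assume that $H$ is non-empty and has minimum degree greater than $\ell/2$. In particular, every vertex of $H$ lies on a cycle of $\C$ through $v$. We use the following greedy observation.
\begin{itemize}
\item[$(*)$] If $u\in V(H)$, $S\subseteq V(H)\setminus\{u\}$, $L\geq 0$ and $L+2|S|\le\ell$, then $H$ contains a path of length $L$ that starts at $u$ and avoids $S$.
\end{itemize}
Indeed, grow the path from $u$ one edge at a time. As $H$ is bipartite, at each step at most $L/2+|S|\le\ell/2$ neighbours of the last vertex are on the path or in $S$. We now find an $\ell$-cycle in $G$, which is a contradiction.

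\medskip\noindent\textbf{Case 1: $k$ and $\ell$ are odd and $k<\ell$.}
By $(*)$, $H$ contains a path $P$ of length $\ell-k+1$. This length is odd, so $P$ joins some $x\in X$ to some $y\in Y$. A cycle of $\C$ through $v$ and $x$ supplies a path from $v$ to $x$ along $V_j,V_{j+1},\dots,V_i$. A cycle of $\C$ through $y$ and $v$ supplies a path from $y$ to $v$ along $V_{i+1},V_{i+2},\dots,V_j$. These two paths have total length $k-1$. Their inner vertices lie in distinct parts, none of which is $V_j$, $V_i$ or $V_{i+1}$. Together with $P$ they form an $\ell$-cycle.

\medskip\noindent\textbf{Case 2: $\ell\ge6$ is even.}
For each $x\in X$, choose a cycle of $\C$ through $v$ and $x$, and let $\pi(x)$ be its vertex in $V_{i-1}$. We claim that $\pi(x)=\pi(x')$ whenever $x,x'\in X$ have a common neighbour $y$ in $H$.

If $j=i-1$, then both vertices equal $v$. Suppose that $j=i-2$, so that every value of $\pi$ is adjacent to $v$. The parts $V_{i-2},V_{i-1},V_i,V_{i+1}$ are distinct because $k\ge4$. By $(*)$, there is a path $Q$ in $H$ of length $\ell-5$ that starts at $y$ and avoids $x$ and $x'$. Its length is odd, so it ends at some $z\in X$. If $\pi(x)\ne\pi(z)$, then
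\[
v,\ \pi(x),\ x,\ \underbrace{y,\dots,z}_{Q},\ \pi(z),\ v
\]
is an $\ell$-cycle. Hence $\pi(x)=\pi(z)$. In the same way $\pi(x')=\pi(z)$, and the claim follows.

Finally, use $(*)$ to take a path in $H$ of length $\ell-2$ starting in $X$. It also ends in $X$, and by the claim $\pi$ takes the same value at its two ends. This vertex of $V_{i-1}$ closes the path into an $\ell$-cycle. \qed

\medskip
The path $Q$ is where we need $\ell\ge6$. The lemma is false for $\ell=4$, since otherwise the argument of Section \ref{sec:main} would give $\ex(n,C_5,C_4)=O(n^2)$, contrary to Lemma \ref{lem:plane}.

\section{Lower Bounds on $\ex(n,C_k,C_\ell)$}\label{sec:lower}

We begin with a construction that covers the last two lines of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:blowup}
If $k\ge4$, $\ell\ge5$, $\ell\ne k$ and $n\ge\max\{k,\ell\}$, then
\[
\ex(n,C_k,C_\ell)\ge\Big(\frac{\ell}{4k}\Big)^{\lceil k/2\rceil}\Big(\frac{n}{2k}\Big)^{\lfloor k/2\rfloor}.
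\]
\end{lemma}

\begin{proof}
Let $s=\max\{1,\lfloor\ell/(2k)\rfloor\}$ and $t=\lfloor n/k\rfloor$. Then $\ell/(4k)\le s\le t$ and $t\ge n/(2k)$. In the cycle $1,\dots,k$, replace each even vertex by an independent set of size $t$, each odd vertex by an independent set of size $s$, and each edge by a complete bipartite graph. This uses at most $n$ vertices, and we add isolated vertices to reach $n$. Choosing one vertex from each set gives $s^{\lceil k/2\rceil}t^{\lfloor k/2\rfloor}$ distinct $k$-cycles. It remains to check that there is no $\ell$-cycle.

Suppose that $\ell\ge2k$. The union of the even sets is independent, so an $\ell$-cycle would have at least $\ell/2$ vertices in the odd sets. But these sets contain only $\lceil k/2\rceil s<\ell/2$ vertices.

Suppose that $\ell<2k$, so that $s=1$. Two vertices of the same even set have degree two and the same neighbours, so a cycle containing both has length $4$. Any other cycle meets each set at most once, and therefore has length $k$.
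\end{proof}

For $\ell=4$ we use the polarity graph of Erd\H{o}s and R\'enyi \cite{ER}.

\begin{lemma}\label{lem:plane}
If $k\ge5$ and $n\ge256k^2$, then $\ex(n,C_k,C_4)=\Omega_k(n^{k/2})$.
\end{lemma}

\begin{proof}
Let $q$ be a power of $2$ with $\sqrt n/4<q\le\sqrt n/2$. Then $q>4k$ and $q^2+q+1\le n$. Call the one-dimensional subspaces of $\mathbb F_q^3$ \emph{points}, and consider orthogonality with respect to $x_1y_1+x_2y_2+x_3y_3$. There are $q^2+q+1$ points. Each is orthogonal to $q+1$ points, possibly including itself, and for any two distinct points there is exactly one point orthogonal to both. Let $G$ be the graph in which distinct points are adjacent when they are orthogonal. It is $C_4$-free and has minimum degree at least $q$.

We build an induced path $v_1,\dots,v_{k-1}$ one vertex at a time. There are at least $q^2$ choices for $v_1$. When we choose $v_{i+1}$ among the neighbours of $v_i$, each $v_a$ with $a<i$ rules out at most two candidates, namely itself and its common neighbour with $v_i$. So there are at least $q-2k\ge q/2$ choices at each of the remaining $k-2$ steps.

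Let $w$ be the point orthogonal to both $v_1$ and $v_{k-1}$. Since the path is induced, if $w$ were on it then $w$ would belong to both $\{v_1,v_2\}$ and $\{v_{k-2},v_{k-1}\}$. These sets are disjoint because $k\ge5$. Hence $v_1,\dots,v_{k-1},w$ is a $k$-cycle. Each cycle arises from at most $2k$ sequences, so $G$ has at least
\[
\frac{q^2(q/2)^{k-2}}{2k}=\Omega_k(n^{k/2})
\]
copies of $C_k$. Adding isolated vertices completes the proof.
\end{proof}

\end{document}
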